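\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{On the Correlation of Mexican Needlet Coefficients:\\ A Proof by Abel Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the correlation inequality of Lan and
Marinucci \cite{lm} for the Mexican needlet coefficients of an isotropic
random field on the sphere. The Legendre polynomials are the real parts of a
bounded sequence which is almost geometric, so that the covariance can be
estimated by Abel summation, as if it were a trigonometric series. One
argument covers all angles and all pairs of scales, under the original
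assumptions. It also removes the logarithmic loss, except in a boundary case
where a logarithm is shown to be necessary. The converse result, for rapidly
decaying spectra, is proved in a few lines.

\begin{itemize}
\item \textbf{Keywords and Phrases:} Spherical Random Fields, Mexican
Needlets, Legendre Series, Abel Summation, High Frequency Asymptotics

\item \textbf{AMS Classification:} Primary 60G60; Secondary 42C10, 42C40,
62M40
\end{itemize}
\end{abstract}

\section{Introduction}

Spherical wavelets are by now a standard tool for the analysis of Cosmic
Microwave Background data, where only one realization of a random field is
available and inference must rely on finer and finer scales. For the needlets
of Narcowich, Petrushev and Ward \cite{npw}, such inference is justified by a
result of Baldi, Kerkyacharian, Marinucci and Picard \cite{bkmp}: coefficients
at a fixed angular distance become uncorrelated at high frequency.

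The Mexican needlets of Geller and Mayeli \cite{gm} give some weight to every
multipole $l\geq 1$, and their behaviour is more delicate. Lan and Marinucci
\cite{lm} found that it is governed by the sign of
\begin{equation*}
\gamma :=4p+2-\alpha ,
\end{equation*}
where $p$ is the order of the needlets and $\alpha $ is the decay exponent of
the angular power spectrum. Their main theorem states that, for $\gamma >0$,
the correlation decays like the power $-\gamma $ of the rescaled distance, up
to a logarithm, provided the spectrum has $M\geq \gamma $ controlled
derivatives. For $\gamma <0$ they show that correlation persists.

The proof of the main theorem in \cite{lm} adapts the method of \cite{npw}
(see also \cite{dur}). It passes through the Dirichlet--Mehler integral, the
Poisson summation formula, bounds on the derivatives of a Fourier transform,
and the estimate of a singular integral in two ranges of the angle. The
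computation is then repeated for unequal scales. A more elementary route was
found independently by Mayeli \cite{may}, and has been taken up in \cite{dmt}.
She multiplies the covariance by a power of $1-\cos \theta $ and applies the
three-term recurrence of the Legendre polynomials. This allows more general
windows, but it does not give the inequality of \cite{lm}. It is carried out
at a single scale, it spends derivatives of the spectrum two at a time, and
the resulting bound is $B^{-j\gamma }\theta ^{-2n}$ with $2n>\gamma $, which
diverges for neighbouring coefficients, where $\theta $ is of order $B^{-j}$.
A third method for kernels of this kind sums by parts through the
Christoffel--Darboux formula, and relies on pointwise estimates for Jacobi
polynomials of increasing parameter; see \cite[Section 2.6]{dx}.

The purpose of this note is to prove the full inequality of \cite{lm} from
nothing more than two textbook identities for $P_{l}$. The idea is easily
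described. On the circle, a series $\sum u_{l}e^{il\theta }$ can be summed by
parts because $e^{il\theta }$ is multiplied by $e^{i\theta }$ when $l$
increases by one. On the sphere, $P_{l}(\cos \theta )$ is the real part of a
sequence $Z_{l}$ such that
\begin{equation*}
e^{i\theta }Z_{l-1}=Z_{l}+\frac{i}{l}\Imag Z_{l},\qquad |Z_{l}|\leq 1.
\end{equation*}
The last term of the recurrence is harmless, since dividing a coefficient by
$l$ is as good as taking its difference. Each summation by parts therefore
costs one derivative and gains one factor $(l\theta )^{-1}$, and an induction
of a few lines does the rest. No integral representation, Fourier transform,
smooth cutoff or asymptotic formula is needed.

The closest earlier argument is Mayeli's, to which we owe the plan of moving a
recurrence onto the coefficients and keeping track of their finite
differences. Cutting a series at $l\approx 1/\theta $ and applying Abel
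summation to the tail is classical for trigonometric series
\cite[Chapter V]{zyg}. Pairing a polynomial with its rescaled derivative goes
back to Sonine and Pr\"{u}fer (cf.\ \cite[Section 7.3]{sz}), and the
recurrence above has the form of Szeg\H{o}'s recurrence on the unit circle
\cite[Chapter XI]{sz}. We claim no novelty for these ingredients, only for the
proof that results from combining them.

The note is arranged as follows. Section 2 recalls the model and the formula
for the correlation. Section 3 contains the main theorem and its proof, and
Section 4 the converse. Section 5 records a consequence for statistical
applications.

\section{Spherical Random Fields and Mexican Needlets}

\subsection{The Angular Power Spectrum}

Let $T=\sum_{l,m}a_{lm}Y_{lm}$ be a real, centred, isotropic random field on
$S^{2}$ with finite variance. The coefficients $a_{lm}$ are orthogonal, and
$\mathbb{E}|a_{lm}|^{2}=C_{l}$. We fix $B>1$ and work under the regularity
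assumption of \cite{lm}, which we need only for this value of $B$.

\begin{condition}
\label{cond} There are $\alpha >2$, an integer $M\geq 1$, positive constants
$c_{0},\dots ,c_{M}$ and functions $g_{1},g_{2},\dots $ on $[B^{-1},B]$ such
that, for every $j\geq 1$,
\begin{equation*}
C_{l}=l^{-\alpha }g_{j}(l/B^{j})\quad \text{for }B^{j-1}<l<B^{j+1},
\end{equation*}
\begin{equation*}
c_{0}^{-1}\leq g_{j}\leq c_{0},\qquad |g_{j}^{(r)}|\leq c_{r}\quad \text{for }
1\leq r\leq M.
\end{equation*}
\end{condition}

In particular, $c_{0}^{-1}\leq l^{\alpha }C_{l}\leq c_{0}$ for all $l\geq 2$.

\subsection{Mexican Needlet Coefficients}

Fix $p>0$. Given points $\xi _{jk}\in S^{2}$ and weights $\lambda _{jk}>0$,
the Mexican needlet coefficients of order $p$ at scale $j\geq 1$ are
\begin{equation*}
\beta _{jk}=\sqrt{\lambda _{jk}}\sum_{l\geq 1}\Big(\frac{l(l+1)}{B^{2j}}\Big)
^{p}e^{-l(l+1)/B^{2j}}\sum_{m=-l}^{l}a_{lm}Y_{lm}(\xi _{jk}).
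\end{equation*}
Set
\begin{equation*}
b_{l}(t):=(2l+1)\big(l(l+1)\big)^{2p}C_{l}\,e^{-tl(l+1)},\qquad
K_{t}(\theta ):=\sum_{l\geq 1}b_{l}(t)P_{l}(\cos \theta ),
\end{equation*}
where $P_{l}$ is the Legendre polynomial of degree $l$. Let $\theta \in
[0,\pi ]$ be the geodesic distance $d(\xi _{j_{1}k_{1}},\xi _{j_{2}k_{2}})$.
By the addition formula for spherical harmonics,
\begin{equation*}
\mathbb{E}\beta _{j_{1}k_{1}}\beta _{j_{2}k_{2}}=\frac{\sqrt{\lambda
_{j_{1}k_{1}}\lambda _{j_{2}k_{2}}}}{4\pi B^{2p(j_{1}+j_{2})}}\,K_{t}(\theta
),\qquad t:=B^{-2j_{1}}+B^{-2j_{2}}\in (0,2].
\end{equation*}
Hence, with $t_{j}:=2B^{-2j}$,
\begin{equation}
\Corr(\beta _{j_{1}k_{1}},\beta _{j_{2}k_{2}})=\frac{K_{t}(\theta )}{\sqrt{
K_{t_{j_{1}}}(0)\,K_{t_{j_{2}}}(0)}}.  \label{corr}
\end{equation}
The two scales enter the numerator only through $t$, so unequal scales will
need no separate treatment.

We write $X\lesssim Y$ when $X\leq AY$ for a constant $A$ which depends only
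on $B$, $p$, $C_{1}$ and the constants in Condition \ref{cond}. The forward
difference is $\Delta u_{l}:=u_{l+1}-u_{l}$. The only facts on Legendre
polynomials used in the proof of the main theorem are $P_{0}=1$ and the
identities
\begin{equation}
P_{l}=xP_{l-1}-\frac{1-x^{2}}{l}P_{l-1}^{\prime },\qquad P_{l}^{\prime
}=lP_{l-1}+xP_{l-1}^{\prime }\qquad (l\geq 1),  \label{leg}
\end{equation}
for which see \cite[(4.7.27), (4.7.28)]{sz}.

\section{Correlation of Mexican needlet coefficients, I: upper bounds}

Inequality (\ref{lmbound}) below is the main result of \cite{lm} (Theorem 3
there). We obtain it together with the sharper bound (\ref{main}).

\begin{theorem}
\label{upper} Let Condition \ref{cond} hold, with $\gamma =4p+2-\alpha >0$ and
$M\geq \gamma $. For $j_{1},j_{2}\geq 1$ and any $k_{1},k_{2}$, put
$J:=(j_{1}+j_{2})/2$ and $\theta :=d(\xi _{j_{1}k_{1}},\xi _{j_{2}k_{2}})$.
Then
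\begin{equation}
|\Corr(\beta _{j_{1}k_{1}},\beta _{j_{2}k_{2}})|\lesssim \frac{1}{(1+B^{J-\log
_{B}J}\theta )^{\gamma }}.  \label{lmbound}
\end{equation}
More precisely,
\begin{equation}
|\Corr(\beta _{j_{1}k_{1}},\beta _{j_{2}k_{2}})|\lesssim \frac{\Lambda }{
(1+B^{J}\theta )^{\gamma }},\qquad \Lambda :=
\begin{cases}
1 & \text{if }M>\gamma , \\
\log (2+B^{J}\theta ) & \text{if }M=\gamma .
\end{cases}
\label{main}
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\theta >0$. Put $N:=\lceil 1/\theta \rceil $, so that
$1/\theta \leq N\leq (1+\pi )/\theta $. With $t$ as in (\ref{corr}), put
$w_{l}:=e^{-tl^{2}/2}$.

\medskip \noindent \emph{Step 1: an almost geometric sequence.} Define
\begin{equation*}
Z_{l}:=P_{l}(\cos \theta )+i\,\frac{\sin \theta }{l+1}\,P_{l}^{\prime }(\cos
\theta ),\qquad l\geq 0.
\end{equation*}
By (\ref{leg}), with $x=\cos \theta $,
\begin{equation*}
e^{i\theta }Z_{l-1}=\Big(xP_{l-1}-\frac{1-x^{2}}{l}P_{l-1}^{\prime }\Big)
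+i\sin \theta \Big(P_{l-1}+\frac{x}{l}P_{l-1}^{\prime }\Big)=P_{l}+i\,\frac{
\sin \theta }{l}P_{l}^{\prime },
\end{equation*}
that is,
\begin{equation}
e^{i\theta }Z_{l-1}=Z_{l}+\frac{i}{l}\Imag Z_{l},\qquad l\geq 1.  \label{rec}
\end{equation}
The right-hand side is $Z_{l}$ with its imaginary part multiplied by $1+1/l$.
Hence $|Z_{l}|\leq |Z_{l-1}|\leq \dots \leq |Z_{0}|=1$.

\medskip \noindent \emph{Step 2: Abel summation.} For a real sequence
$u=(u_{l})_{l\geq 1}$, a real number $\nu $ and an integer $n\geq 0$, let
$\Vert u\Vert _{\nu ,n}$ be the least constant such that
\begin{equation*}
|\Delta ^{r}u_{l}|\leq \Vert u\Vert _{\nu ,n}\,l^{\nu -1-r}w_{l}\qquad (l\geq
1,\ 0\leq r\leq n).
\end{equation*}
When it is finite, $S(u):=\sum_{l\geq N}u_{l}Z_{l}$ converges absolutely. We
claim that, with $\kappa _{n}$ depending only on $n$,
\begin{equation}
|S(u)|\leq \kappa _{n}\Vert u\Vert _{\nu ,n}R(\nu ,n),\qquad R(\nu ,n):=N^{\nu
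}+N^{n}\sum_{l\geq N}l^{\nu -1-n}w_{l}.  \label{tail}
\end{equation}
For $n=0$ this follows from $|Z_{l}|\leq 1$. Let $n\geq 1$ and
$\tilde{u}_{l}:=u_{l}/l$. Multiplying (\ref{rec}) by $u_{l}$ and summing over
$l\geq N$ gives
\begin{equation*}
e^{i\theta }\big(u_{N}Z_{N-1}+S(u)+S(\Delta u)\big)=S(u)+i\Imag S(\tilde{u}).
\end{equation*}
Since $|e^{i\theta }-1|\geq 2\theta /\pi \geq 1/(2N)$, we obtain
\begin{equation}
|S(u)|\leq 2N\big(|u_{N}|+|S(\Delta u)|+|S(\tilde{u})|\big).  \label{abel}
\end{equation}
Both new sequences are real and of lower order:
\begin{equation*}
\Vert \Delta u\Vert _{\nu -1,n-1}\leq \Vert u\Vert _{\nu ,n},\qquad \Vert
\tilde{u}\Vert _{\nu -1,n-1}\leq n!\,\Vert u\Vert _{\nu ,n}.
\end{equation*}
The first bound is immediate. The second comes from the product rule $\Delta
^{r}(uv)_{l}=\sum_{q}\binom{r}{q}\Delta ^{q}u_{l}\,\Delta ^{r-q}v_{l+q}$ with
$v_{l}=1/l$, for which $|\Delta ^{s}v_{l}|\leq s!\,l^{-1-s}$. As
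$N|u_{N}|\leq \Vert u\Vert _{\nu ,n}N^{\nu }$ and $NR(\nu -1,n-1)=R(\nu ,n)$,
the claim follows from (\ref{abel}) by induction on $n$.

\medskip \noindent \emph{Step 3: the coefficients.} We check that
$b=(b_{l}(t))_{l\geq 1}$ satisfies, uniformly in $t\in (0,2]$,
\begin{equation}
\Vert b\Vert _{\gamma ,M}\lesssim 1.  \label{symbol}
\end{equation}
The finitely many $l\leq \max \{1,M/(B-1)\}$ are harmless, because there
$|\Delta ^{r}b_{l}|\lesssim 1\lesssim w_{l}$. For larger $l$, choose $j\geq 1$
with $B^{j-1}<l\leq B^{j}$. Then $l+M<Bl\leq B^{j+1}$, so at the integers of
$[l,l+M]$ the sequence $b$ agrees with
\begin{equation*}
F(y):=\Big[(2y+1)\big(y(y+1)\big)^{2p}y^{-\alpha }\Big]\cdot
g_{j}(y/B^{j})\cdot e^{-ty(y+1)}.
\end{equation*}
On this interval, for $r\leq M$, the $r$-th derivatives of the three factors
are respectively
\begin{equation*}
O(y^{\gamma -1-r}),\qquad O(B^{-jr})=O(y^{-r}),\qquad O(y^{-r}e^{-ty^{2}/2}).
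\end{equation*}
For the last factor, note that the derivative is a linear combination of the
terms $t^{q}(2y+1)^{2q-r}e^{-ty(y+1)}$, $q\leq r$, each of which is
$O(y^{-r}(ty^{2})^{q}e^{-ty^{2}})$. Thus $|F^{(r)}(y)|\lesssim y^{\gamma
-1-r}e^{-ty^{2}/2}\lesssim l^{\gamma -1-r}w_{l}$. By the mean value theorem
for differences, $\Delta ^{r}b_{l}=F^{(r)}(y)$ for some $y\in [l,l+r]$, and
(\ref{symbol}) follows.

\medskip \noindent \emph{Step 4: conclusion.} Since $P_{l}(\cos \theta )$ is
the real part of $Z_{l}$, (\ref{tail}) and (\ref{symbol}) give
\begin{equation}
|K_{t}(\theta )|\leq \sum_{l<N}b_{l}+|S(b)|\lesssim \sum_{l<N}l^{\gamma
-1}+N^{\gamma }+N^{M}\sum_{l\geq N}l^{\gamma -1-M}w_{l}.  \label{split}
\end{equation}
The first sum on the right is $\lesssim N^{\gamma }$, because $\gamma >0$. If
$M>\gamma $, the last sum is $\lesssim N^{\gamma -M}$. If $M=\gamma $, it is
at most
\begin{equation*}
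1+\int_{N\sqrt{t}}^{\infty }e^{-y^{2}/2}\frac{dy}{y}\lesssim \log \Big(2+
\frac{1}{N\sqrt{t}}\Big)\leq \Lambda ,
\end{equation*}
because $t\geq B^{-2J}$ and $1/N\leq \theta $. In both cases
\begin{equation}
|K_{t}(\theta )|\lesssim \Lambda \,\theta ^{-\gamma }.  \label{kernel}
\end{equation}
For the variances, there are at least $B^{j}/2$ integers $l$ in
$(B^{j},2B^{j}]$. Each has $t_{j}l(l+1)\leq 16$, and so $b_{l}(t_{j})\gtrsim
B^{j(\gamma -1)}$. Hence $K_{t_{j}}(0)\gtrsim B^{j\gamma }$. From (\ref{corr})
and the trivial bound $|\Corr|\leq 1$ we conclude that
\begin{equation*}
|\Corr(\beta _{j_{1}k_{1}},\beta _{j_{2}k_{2}})|\lesssim \min \{1,\ \Lambda
(B^{J}\theta )^{-\gamma }\}.
\end{equation*}
As $\min \{1,y^{-\gamma }\}\leq 2^{\gamma }(1+y)^{-\gamma }$ and $\Lambda \geq
\log 2$, this gives (\ref{main}). It also gives (\ref{lmbound}), on taking
$y=B^{J}\theta /J$, because $\Lambda \lesssim J^{\gamma }$. Indeed, either
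$\Lambda =1$, or else $\gamma =M\geq 1$ and $\Lambda \leq \log (2+\pi
B^{J})\lesssim J$.
\end{proof}

\begin{remark}
\label{sharp} \upshape The logarithm in (\ref{main}) cannot be dropped when
$M=\gamma $. Take
\begin{equation*}
C_{l}=l^{-\alpha }\big(2+(-1)^{l}l^{-M}\big),
\end{equation*}
which satisfies Condition \ref{cond} with $g_{j}(u)=2+(B^{j}u)^{-M}\cos (\pi
B^{j}u)$. Consider two antipodal points at scale $j$, so that $P_{l}(\cos
\theta )=(-1)^{l}$. The part $2l^{-\alpha }$ of the spectrum contributes
$O(1)$ to $K_{t_{j}}(\pi )$, by (\ref{kernel}) with $M+1$ in place of $M$. The
other part contributes
\begin{equation*}
\sum_{l\geq 1}(2l+1)\big(l(l+1)\big)^{2p}l^{-\alpha -M}e^{-t_{j}l(l+1)}\gtrsim
\sum_{l\leq B^{j}}\frac{1}{l}\gtrsim j.
\end{equation*}
Since $K_{t_{j}}(0)\lesssim \sum_{l}l^{\gamma -1}e^{-t_{j}l^{2}}\lesssim
B^{j\gamma }$, the correlation is $\gtrsim jB^{-j\gamma }$ for large $j$,
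matching (\ref{main}).
\end{remark}

\begin{remark}
\upshape The logarithmic term in (\ref{lmbound}) is printed in \cite{lm} as
$\log _{B}(j_{1}+j_{2})/2$. We have read it as $\log _{B}J$, in agreement with
the bound derived there for $j_{1}=j_{2}$. The other possible reading,
$\frac{1}{2}\log _{B}(2J)$, follows from our proof whenever $\Lambda \lesssim
J^{\gamma /2}$. This covers every case except $M=\gamma =1$, where that
reading is false by Remark \ref{sharp}.
\end{remark}

\section{Correlation of Mexican needlet coefficients, II: lower bounds}

When $\gamma <0$, a fixed number of low multipoles carries most of the
variance at every scale. This is the mechanism identified in \cite{lm}. The
next statement contains Theorem 6 of that paper, whose additional upper bound
on $\delta $ can always be met by decreasing $\delta $.

\begin{theorem}
\label{lower} Let Condition \ref{cond} hold with $\alpha >4p+2$. For every
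$\varepsilon \in (0,1)$ there is $\delta >0$ such that
\begin{equation*}
\Corr(\beta _{jk},\beta _{jk^{\prime }})\geq 1-\varepsilon /2\qquad \text{for
all }j\geq 1,\text{ whenever }d(\xi _{jk},\xi _{jk^{\prime }})\leq \delta .
\end{equation*}
\end{theorem}

\begin{proof}
We have $0\leq b_{l}(t_{j})\leq b_{l}(0)\lesssim l^{\gamma -1}$, which is
summable, and $K_{t_{j}}(0)\geq b_{2}(2)>0$. By (\ref{corr}),
\begin{equation*}
1-\Corr(\beta _{jk},\beta _{jk^{\prime }})=\frac{K_{t_{j}}(0)-K_{t_{j}}(\theta
)}{K_{t_{j}}(0)}\leq \frac{1}{b_{2}(2)}\sum_{l\geq 1}b_{l}(0)\big(1-P_{l}(\cos
\theta )\big).
\end{equation*}
The right-hand side does not depend on $j$, and tends to zero with $\theta $
by dominated convergence.
\end{proof}

\begin{remark}
\upshape The threshold $\alpha =4p+2$ is not covered by the two theorems of
\cite{lm}, but it needs no new work. The sign of $\gamma $ played no role in
deriving (\ref{split}), which for $\gamma =0$ gives $|K_{t}(\theta )|\lesssim
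\log (2+1/\theta )$. Moreover, $K_{t_{j}}(0)\gtrsim \sum_{2\leq l\leq
2B^{j}}l^{-1}\gtrsim j$. Therefore, for $\theta >0$,
\begin{equation*}
|\Corr(\beta _{j_{1}k_{1}},\beta _{j_{2}k_{2}})|\lesssim \frac{\log (2+1/\theta
)}{\sqrt{j_{1}j_{2}}}.
\end{equation*}
Under Condition \ref{cond} with $M\geq \gamma $, coefficients at a common
scale are thus asymptotically uncorrelated at every fixed positive distance if
and only if $\alpha \leq 4p+2$.
\end{remark}

\section{Statistical Consequences}

In \cite[Section 5]{lm}, a central limit theorem for polynomials in the
coefficients is derived by the moment method of \cite{bkmp}. The estimate
required by that method is
\begin{equation}
|\Corr(\beta _{jk},\beta _{jk^{\prime }})|\leq \frac{A}{\big(1+B^{j}d(\xi
_{jk},\xi _{jk^{\prime }})\big)^{2+\eta }}  \label{clt}
\end{equation}
for some $A,\eta >0$, uniformly in $j,k,k^{\prime }$. It must hold down to
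distances of order $B^{-j}$, where the factor $j$ lost in (\ref{lmbound})
matters. The sharper bound (\ref{main}) has no such loss. If $p>(\alpha +\eta
)/4$ and $M\geq \gamma $, then $\gamma >2+\eta $, so that $\log (2+y)\leq
A^{\prime }(1+y)^{\gamma -2-\eta }$ for some $A^{\prime }$ and all $y\geq 0$.
Hence (\ref{clt}) is an immediate consequence of Theorem \ref{upper}.

\begin{thebibliography}{99}

\bibitem{bkmp} Baldi, P., Kerkyacharian, G., Marinucci, D. and Picard, D.
(2009) Asymptotics for spherical needlets, \emph{Annals of Statistics} 37,
1150--1171.

\bibitem{dx} Dai, F. and Xu, Y. (2013) \emph{Approximation Theory and Harmonic
Analysis on Spheres and Balls}, Springer.

\bibitem{dur} Durastanti, C. (2013) Tail behaviour of Mexican needlets,
arXiv:1307.4553.

\bibitem{dmt} Durastanti, C., Marinucci, D. and Todino, A.P. (2024)
Flexible-bandwidth needlets, \emph{Bernoulli} 30, 22--45.

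\bibitem{gm} Geller, D. and Mayeli, A. (2009) Nearly tight frames and
space-frequency analysis on compact manifolds, \emph{Mathematische
Zeitschrift} 263, 235--264.

\bibitem{lm} Lan, X. and Marinucci, D. (2009) On the dependence structure of
wavelet coefficients for spherical random fields, \emph{Stochastic Processes
and their Applications} 119, 3749--3766. Theorem numbers refer to
arXiv:0805.4154.

\bibitem{may} Mayeli, A. (2010) Asymptotic uncorrelation for Mexican needlets,
\emph{Journal of Mathematical Analysis and Applications} 363, 336--344;
arXiv:0806.3009.

\bibitem{npw} Narcowich, F.J., Petrushev, P. and Ward, J.D. (2006) Localized
tight frames on spheres, \emph{SIAM Journal on Mathematical Analysis} 38,
574--594.

\bibitem{sz} Szeg\H{o}, G. (1975) \emph{Orthogonal Polynomials}, 4th edition,
American Mathematical Society.

\bibitem{zyg} Zygmund, A. (1959) \emph{Trigonometric Series}, Vol.~I, 2nd
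edition, Cambridge University Press.

\end{thebibliography}

\end{document}
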